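\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bbA}{\mathbb A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\bu}{\bm u}
\newcommand{\uu}{\widehat{\bm u}}
\newcommand{\one}{\bm 1}

\title{\bf A short proof of asymptotic normality\\ in pairwise comparison models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence statements about rankings rest on the limiting distribution of the estimated scores. Han, Tang and Xu showed that the maximum likelihood estimator is asymptotically normal in general log-concave pairwise comparison models on sparse heterogeneous random graphs. This paper gives a short, self-contained proof of their theorem. We write down the expected approximation to the estimator and check that it nearly solves the likelihood equations. A deterministic lemma on gradient ascent then places an exact solution next to it. The proof uses no prior consistency result, no inverse of the Fisher information matrix and no leave-one-out estimator. It also removes two of the four original assumptions and weakens the rate condition, from $np_n\gg(\log n)^8$ to $np_n\gg(\log n)^4$ for balanced graphs and bounded scores.
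\end{abstract}

\section{Introduction}

Sports results, consumer choices and human ratings of language models all record how one subject fared against another. Such data are commonly analyzed by giving each subject a latent score and letting the law of an outcome depend on the difference of two scores. The Thurstone model \citep{Th27} and the Bradley--Terry (BT) model \citep{BT52} do this for binary outcomes. Later models admit ties \citep{RK67,Da70}, ordinal scales \citep{Ag92} and real-valued outcomes \citep{Sh16}.

When the number $n$ of subjects grows, most of the distribution theory for the maximum likelihood estimator (MLE) concerns the BT model. \citet{SY99} proved asymptotic normality on complete graphs, and \citet{HYTC20} on moderately sparse Erd\H{o}s--R\'enyi graphs. \citet{GSZ23} came within logarithmic factors of the connectivity threshold by a leave-two-out analysis. For general graphs, \citet{YM26} bound the entrywise error through the algebraic connectivity, and \citet{HLX26} prove asymptotic normality of score differences by electrical-network methods. In the BT model the Hessian of the log-likelihood does not depend on the outcomes. The same property is assumed in the sup-norm expansions of \citet{Sp25}. It fails already in the Thurstone and Rao--Kupper models.

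\citet{HTX24} established asymptotic normality for the general class of models introduced by \citet{HXC23}, where the Hessian may be random. To our knowledge, theirs is the only proof at this level of generality. It has three substantial parts. Existence and uniform consistency of the MLE are imported from \citet{HXC23}. The pseudoinverse of the normalized Fisher information is controlled by a truncated spectral expansion. Finally, the dependence between the Hessian and the MLE is broken by means of $n$ auxiliary MLEs, each omitting one subject.

This paper shows that the theorem can be proved without these three parts. Its contributions are the following.
\begin{itemize}
\item We give a short proof of Theorem~1 of \citet{HTX24} at full strength. The likelihood equations are expanded at an explicit approximate solution instead of at the MLE, so only sums of independent variables have to be estimated. One deterministic lemma then yields existence, uniform consistency and the linear expansion of the MLE together. The outside tools are Hoeffding's lemma, the scalar and matrix Chernoff bounds, and Lyapunov's central limit theorem. Table~\ref{tab} compares the arguments.
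\item The same proof gives a stronger statement. The assumptions on the global discrepancy and on subgaussian tails are not needed, and the rate condition depends more mildly on $\log n$, on the imbalance of the graph and on the curvature of the likelihood.
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{p{2.3cm}p{4.1cm}p{3.7cm}p{3.7cm}}
\hline\hline
 & \citet{HTX24} & \citet{HLX26} & This paper\\
\hline
Models & general & BT, bounded scores & general\\
Graphs & random, heterogeneous & deterministic & random, heterogeneous\\
Locating the MLE & earlier theorem, proved by chaining & surrogate likelihood and localization & one induction (Lemma~\ref{lem:det})\\
Inverse Fisher information & truncated series, Cheeger inequalities & effective resistances, level sets of voltages & not used\\
Random Hessian & leave-one-out MLEs & does not arise & conditioning in one explicit sum\\
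\hline
\end{tabular}
\caption{Ingredients of three proofs of asymptotic normality.}\label{tab}
\end{table}

Several of the ideas come from earlier work. Our approximate solution is the familiar leading term in the expansions of \citet{SY99} and \citet{GSZ23}. The closest strategy is that of \citet{HLX26}, who also perturb around a point one step away from the truth; their step uses the full Laplacian pseudoinverse, and ours uses only the diagonal of the information matrix. Gradient iterations serve as a proof device for the BT model in \citet{CFMW19} and \citet{Ch23}, and \citet{CDS11} control an iteration in the sup norm for the $\beta$-model. Bounding the early terms of a Laplacian series by stochasticity and the late terms by the spectral gap is a known technique for linear systems; see \citet{LS22}, \citet{HX25} and the appendix of \citet{HTX24}. Here that technique is applied directly to the residuals of the nonlinear iteration, started at the diagonal approximation. This is what makes the three parts above unnecessary.

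Section~\ref{sec:model} describes the models, and Section~\ref{sec:main} states the theorem and relates it to the original one. Section~\ref{sec:ex} gives examples. Section~\ref{sec:proof} derives the theorem from three lemmas, which are proved in full in the appendices. Section~\ref{sec:disc} comments on the limits of the method.

\section{General pairwise comparison models}\label{sec:model}

The setting is that of \citet{HXC23} and \citet{HTX24}. The subjects are the vertices of a simple graph $\cG=([n],\cE)$, whose edges are the compared pairs, and $\delta\{i\}$ is the set of neighbours of $i$. The latent scores form a vector $\bu^*\in\R^n$, normalized by $\one^\top\bu^*=0$. Given $\cG$, each edge $\{i,j\}$ carries an outcome $X_{ij}=-X_{ji}$ with density or mass function $f(\,\cdot\,;u_i^*-u_j^*)$, independently across edges. The function $f$ does not depend on $n$ and is valid in the following sense.

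\begin{definition}[Valid parameterization]
Let $\bbA=-\bbA\subseteq\R$, and read integrals over $\bbA$ as sums when $\bbA$ is discrete. We call $f:\bbA\times\R\to(0,\infty)$ valid when
\begin{itemize}
\item[(A1)] $\int_\bbA f(x;y)\,dx=1$ for all $y$;
\item[(A2)] $f(-x;-y)=f(x;y)$ for all $x$ and $y$;
\item[(A3)] $y\mapsto f(x;y)$ decreases to zero for each $x<0$;
\item[(A4)] $y\mapsto f(x;y)$ is bounded for each $x$;
\item[(A5)] $y\mapsto\log f(x;y)$ is strictly concave for each $x$.
\end{itemize}
\end{definition}

Only (A1), (A2) and (A5) are used below. The graph is drawn as follows.

\begin{definition}[Random graph model]
For $0<p_n\le q_n\le1$, we write $\cG\sim\mathsf G(n,p_n,q_n)$ when the pairs $\{i,j\}$ belong to $\cE$ independently, with arbitrary nonrandom probabilities in $[p_n,q_n]$.
\end{definition}

\section{Main results}\label{sec:main}

The log-likelihood and the MLE are
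\[
l(\bu)=\sum_{\{i,j\}\in\cE}\log f(X_{ij};u_i-u_j),\qquad
\uu=\operatorname*{arg\,max}_{\one^\top\bu=0}\,l(\bu),
\]
with $\uu$ defined arbitrarily when there is no unique maximizer. Put $M_n=\max_{i,j}|u_i^*-u_j^*|$ and $g(x;y)=\partial_2\log f(x;y)$, where $\partial_2$ is differentiation in $y$. We need two assumptions, which are Assumptions~3 and~4 of \citet{HTX24}. The first bounds the curvature on both sides.

\begin{assumption}\label{ass:a}
The constants
\[
c_{n,3}=\inf_{x\in\bbA,\,|y|\le M_n+1}|\partial_2g(x;y)|,\qquad
c_{n,4}=\sup_{x\in\bbA,\,|y|\le M_n+1}|\partial_2g(x;y)|
\]
are positive and finite.
\end{assumption}

The second bounds the remainder in Taylor's formula.

\begin{assumption}\label{ass:b}
The constant $c_{n,5}=\sup_{x\in\bbA,\,|y|\le M_n+1}|\partial_{22}g(x;y)|$ is finite.
\end{assumption}

The asymptotic variance of $\widehat u_i$ will be
\[
\rho_i(\bu^*)=\Bigg[\sum_{j\in\delta\{i\}}\int_\bbA
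\frac{\{\partial_2f(x;u_i^*-u_j^*)\}^2}{f(x;u_i^*-u_j^*)}\,dx\Bigg]^{-1}.
\]
Throughout, $A\lesssim B$ means $A\le CB$ with a constant $C$ depending only on $f$.

\begin{theorem}[Asymptotic normality]\label{thm}
Let $\cG\sim\mathsf G(n,p_n,q_n)$. Suppose that Assumptions~\ref{ass:a} and~\ref{ass:b} hold and that
\begin{equation}\label{gamma}
\gamma_n=\max\left\{\frac{c_{n,4}^{3/2}c_{n,5}}{c_{n,3}^3},\frac{c_{n,4}^2}{c_{n,3}^2}\right\}
\left\{\frac{q_n^3(\log n)^4}{np_n^4}\right\}^{1/2}\to0 .
\end{equation}
Then, with probability tending to one, the MLE exists, is unique and satisfies
\begin{equation}\label{expansion}
\max_{i\in[n]}\Big|\{\rho_i(\bu^*)\}^{-1/2}(\widehat u_i-u_i^*)-\{\rho_i(\bu^*)\}^{1/2}\,\partial_il(\bu^*)\Big|\lesssim\gamma_n .
\end{equation}
Moreover, for every fixed set $S$ of $s$ indices,
\begin{equation}\label{clt}
\Big(\{\rho_i(\bu^*)\}^{-1/2}(\widehat u_i-u_i^*)\Big)_{i\in S}\ \xrightarrow{\ d\ }\ \mathcal N(0,I_s).
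\end{equation}
\end{theorem}

Theorem~1 of \citet{HTX24} asserts \eqref{clt}, that is, asymptotic normality and asymptotic independence of the coordinates. In addition to Assumptions~\ref{ass:a} and~\ref{ass:b}, it assumes that the global discrepancy $c_{n,1}=\int_{\bbA\cap[0,\infty)}f(x;M_n)\,dx$ satisfies $\log n=o(np_n|\log c_{n,1}|)$, and that
\[
c_{n,2}=\max_{|y|\le M_n}\|g(X_y;y)\|_{\psi_2}<\infty,
\]
where $X_y\sim f(\,\cdot\,;y)$ and $\|Y\|_{\psi_2}=\inf\{t>0:\E e^{Y^2/t^2}\le2\}$. Its rate condition is
\[
\beta_n=\max\left\{\frac{c_{n,2}^2c_{n,4}^{5/2}c_{n,5}}{c_{n,3}^5},\frac{c_{n,2}c_{n,4}^{11/2}}{c_{n,3}^6}\right\}
\left\{\frac{q_n^{10}(\log n)^8}{np_n^{11}}\right\}^{1/2}\to0 .
\]

\begin{corollary}\label{cor}
Under Assumptions~\ref{ass:a} and~\ref{ass:b}, if $c_{n,2}<\infty$ and $n\ge3$, then $\gamma_n\le\beta_n$. Hence Theorem~\ref{thm} implies Theorem~1 of \citet{HTX24}.
\end{corollary}

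When the factors involving the constants $c_{n,k}$ stay bounded, $\beta_n\to0$ amounts to $np_n\gg(q_n/p_n)^{10}(\log n)^8$, whereas \eqref{gamma} amounts to $np_n\gg(q_n/p_n)^3(\log n)^4$.

\section{Examples}\label{sec:ex}

Write $\omega_n=\{q_n^3(\log n)^4/(np_n^4)\}^{1/2}$ for the graph factor in \eqref{gamma}.

\begin{example}[BT model]
Here $f(1;y)=1-f(-1;y)=e^y/(1+e^y)$, and $-\partial_2g(x;y)=e^y/(1+e^y)^2$ for both outcomes. Thus $c_{n,3}\gtrsim e^{-M_n}$ and $c_{n,4},c_{n,5}\lesssim1$, and Theorem~\ref{thm} applies when $e^{3M_n}\omega_n\to0$. The corresponding condition of \citet{HTX24} carries the factor $e^{6M_n}$.
\end{example}

\begin{example}[Rao--Kupper model]
For a fixed $\theta>1$, let
\[
f(1;y)=\frac{e^y}{e^y+\theta},\qquad f(-1;y)=\frac1{1+\theta e^y},\qquad f(0;y)=(\theta^2-1)f(1;y)f(-1;y).
\]
Up to an affine function of $y$, $-\log f(x;y)$ equals $\log(1+e^y/\theta)$, $\log(1+\theta e^y)$ or their sum, according to the outcome. The Hessian is therefore random. The constants obey the same bounds as in the BT model, so $e^{3M_n}\omega_n\to0$ again suffices.
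\end{example}

\begin{example}[Paired cardinal model]
If $f(\,\cdot\,;y)$ is the $\mathcal N(y,\sigma^2)$ density, then $c_{n,3}=c_{n,4}=\sigma^{-2}$ and $c_{n,5}=0$. Theorem~\ref{thm} applies when $\omega_n\to0$, with no restriction on $M_n$.
\end{example}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

The theorem predicts that $\widehat u_i-u_i^*$ is close to $\rho_i(\bu^*)\partial_il(\bu^*)$. We substitute this prediction into the likelihood equations, show that the residual is small, and conclude that an exact solution lies nearby.

Abbreviate
\[
p=p_n,\quad q=q_n,\quad a=c_{n,3},\quad b=\max\{1,c_{n,4}\},\quad c=c_{n,5},\quad d_i=|\delta\{i\}|.
\]
We have $b\lesssim c_{n,4}$, because $c_{n,4}\ge\sup_x|\partial_2g(x;0)|>0$. Hence \eqref{gamma} gives
\begin{equation}\label{small}
\frac{b^2}{a^2}\,\frac{(\log n)^2}{\sqrt{np}}\lesssim\gamma_n\to0 .
\end{equation}

We first fix the graph. Let $\lambda$ be the smallest eigenvalue on $\one^\perp$ of the unweighted Laplacian $\sum_{\{i,j\}\in\cE}(\bm e_i-\bm e_j)(\bm e_i-\bm e_j)^\top$. Call $\cG$ \emph{typical} if
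\begin{equation}\label{typical}
\lambda\ge np/2\qquad\text{and}\qquad np/2\le d_i\le2nq\quad\text{for all }i.
\end{equation}
By the scalar Chernoff bound, the degree condition fails with probability at most $2ne^{-np/24}$ for $n\ge4$. For $\lambda$ we use the matrix Chernoff bound \citep[Theorem~1.1]{Tr12}: if $Y$ is a sum of independent positive semidefinite $k\times k$ matrices of norm at most $R$, and $\mu=\lambda_{\min}(\E Y)$, then $\PP\{\lambda_{\min}(Y)\le\mu/2\}\le ke^{-\mu/(8R)}$. The Laplacian restricted to $\one^\perp$ is such a sum, with $R=2$ and $\mu\ge np$, so $\PP(\lambda<np/2)\le ne^{-np/16}$. By \eqref{small}, $\cG$ is typical with probability tending to one.

It therefore suffices to prove the theorem conditionally on an arbitrary sequence of typical graphs, since convergence along every such sequence is uniform over typical graphs. From now on only the outcomes are random, and $n$ is large.

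For an edge $\{i,j\}$ put $g_{ij}(t)=g(X_{ij};u_i^*-u_j^*+t)$. By (A2), (A5) and the two assumptions,
\begin{equation}\label{edge}
g_{ji}(-t)=-g_{ij}(t),\qquad a\le-g_{ij}'(t)\le b,\qquad|g_{ij}''(t)|\le c\qquad(|t|\le1).
\end{equation}
The gradient $F(\bm x)=\nabla l(\bu^*+\bm x)$ has coordinates
\[
F_i(\bm x)=\sum_{j\in\delta\{i\}}g_{ij}(x_i-x_j),
\]
which sum to zero. Define
\[
\xi_{ij}=g_{ij}(0)=-\xi_{ji},\qquad h_{ij}=-g_{ij}'(0),\qquad
Z_i=\sum_{j\in\delta\{i\}}\xi_{ij},\qquad D_i=\sum_{j\in\delta\{i\}}\E\xi_{ij}^2 .
\]
Thus $Z_i=\partial_il(\bu^*)$ and $D_i=1/\rho_i(\bu^*)$. We write $\bar z$ for the average of the coordinates of a vector $\bm z$.

The first lemma is deterministic. It says that an approximate solution of the likelihood equations is close to the MLE in every coordinate.

\begin{lemma}\label{lem:det}
Let $n\ge4$ and $\lambda>0$. For $\bm z\in\R^n$ put
\[
\varepsilon=\frac{2\log n}{a\lambda}\,\|F(\bm z)\|_\infty .
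\]
If $\|\bm z\|_\infty+\varepsilon\le1/2$, then the MLE exists, is unique, and $\|\uu-\bu^*-\bm z\|_\infty\le\varepsilon+|\bar z|$.
\end{lemma}

The second lemma derives the usual identities and tail bounds from the normalization (A1).

\begin{lemma}\label{lem:score}
\begin{enumerate}
\item[(1)] On every edge, $\E e^{t\xi_{ij}}\le e^{bt^2/2}$ for $|t|\le1$, $\E\xi_{ij}=0$, and $\E\xi_{ij}^2=\E h_{ij}$. In particular, $ad_i\le D_i\le bd_i$.
\item[(2)] Let $m\ge\log n$. If $Y$ is a linear combination of the $\xi_{ij}$ over at most $m$ distinct edges, with nonrandom coefficients in $[-1,1]$, then
\[
\PP\big(|Y|>4\sqrt{bm\log n}\,\big)\le2n^{-3}.
\]
The same holds with $(h_{ij}-\E h_{ij})/\sqrt b$ in place of $\xi_{ij}$.
\end{enumerate}
\end{lemma}

The third lemma verifies the prediction. At the truth, a coordinate of the gradient is of order $\sqrt{D_i}$. After the predicted correction, the growth in $n$ is only logarithmic, apart from the model constants and $q/p$.

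\begin{lemma}\label{lem:res}
Let $z_i=Z_i/D_i$ for $i\in[n]$. Under \eqref{gamma} and \eqref{typical}, with probability $1-O(1/n)$,
\[
\|\bm z\|_\infty\lesssim\gamma_n,\qquad
|\bar z|\lesssim\frac{\sqrt{b\log n}}{anp},\qquad
\|F(\bm z)\|_\infty\lesssim\left(\frac{b^{3/2}}a+\frac{bc}{a^2}\right)\frac qp\,\log n .
\]
\end{lemma}

We now prove \eqref{expansion}. Take $\bm z$ from Lemma~\ref{lem:res} and $\varepsilon$ from Lemma~\ref{lem:det}. Since $\lambda\ge np/2$, on the event of Lemma~\ref{lem:res} we have
\begin{equation}\label{eps}
\sqrt{bnq}\,\big(\varepsilon+|\bar z|\big)\lesssim
\left(\frac{b^2}{a^2}+\frac{b^{3/2}c}{a^3}\right)\frac{q^{3/2}(\log n)^2}{n^{1/2}p^2}\lesssim\gamma_n .
\end{equation}
As $bnq\ge1$, it follows that $\|\bm z\|_\infty+\varepsilon\lesssim\gamma_n\to0$. So Lemma~\ref{lem:det} applies, and the MLE exists and is unique. Since $D_i\le2bnq$, Lemma~\ref{lem:det} and \eqref{eps} give
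\[
\big|D_i^{1/2}(\widehat u_i-u_i^*)-D_i^{-1/2}Z_i\big|=D_i^{1/2}\,|\widehat u_i-u_i^*-z_i|\lesssim\gamma_n\qquad\text{for all }i,
\]
which is \eqref{expansion}.

For \eqref{clt}, it remains to show that $(D_i^{-1/2}Z_i)_{i\in S}$ converges to $\mathcal N(0,I_s)$. Remove the edges inside $S$ by setting
\[
Y_i=D_i^{-1/2}\sum_{j\in\delta\{i\}\setminus S}\xi_{ij},\qquad i\in S.
\]
These variables involve disjoint sets of edges, so they are independent. By Lemma~\ref{lem:score}(1) and \eqref{small},
\[
\E\big(D_i^{-1/2}Z_i-Y_i\big)^2=1-\operatorname{Var}(Y_i)\le\frac{2sb}{anp}\to0 .
\]
Taking $t=\pm b^{-1/2}$ in Lemma~\ref{lem:score}(1) shows that $\E|\xi_{ij}|^3\lesssim b^{3/2}$. Hence
\[
D_i^{-3/2}\sum_{j\in\delta\{i\}}\E|\xi_{ij}|^3\lesssim\frac{d_ib^{3/2}}{(ad_i)^{3/2}}\lesssim\frac{(b/a)^{3/2}}{\sqrt{np}}\to0 .
\]
By Lyapunov's theorem each $Y_i$ converges to $\mathcal N(0,1)$. Independence and Slutsky's theorem give \eqref{clt}. \qed

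\section{Discussion}\label{sec:disc}

The proof is short because no probabilistic estimate involves the MLE. All concentration bounds concern the explicit vector $\bm z$, and the passage from $\bm z$ to $\uu$ holds for every realization of the data. The law of the graph enters only through \eqref{typical}, so Theorem~\ref{thm} also holds for any deterministic sequence of graphs satisfying those bounds.

We do not claim that \eqref{gamma} is sharp. For the BT model with bounded scores, \citet{GSZ23} need fewer logarithmic factors on Erd\H{o}s--R\'enyi graphs, and \citet{HLX26} allow more imbalance for score differences normalized by effective resistances. Of the two logarithms in \eqref{eps}, one comes from Lemma~\ref{lem:det} and the other from taking a maximum over all subjects in Lemma~\ref{lem:res}. It would be interesting to know whether either can be removed for general models by an equally short argument.

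\appendix

\section{Appendix: Proof of Lemma~\ref{lem:det}}

Run gradient ascent from $\bm z$ with step size $\eta=1/(bn)$:
\[
\bm x^0=\bm z,\qquad\bm r^k=F(\bm x^k),\qquad\bm x^{k+1}=\bm x^k+\eta\,\bm r^k .
\]
Put $\tau=\eta a\lambda$. Since $\lambda\le n$, we have $0<\tau\le1$. We show by induction that
\begin{equation}\label{ind}
\|\bm r^k\|_\infty\le\|\bm r^0\|_\infty\qquad\text{and}\qquad\|\bm r^k\|_2\le e^{-\tau k}\|\bm r^0\|_2 .
\end{equation}
This is trivial for $k=0$. Suppose that it holds for all $k\le K$. For these $k$ we then have $\|\bm r^k\|_\infty\le\min\{1,\sqrt n\,e^{-\tau k}\}\|\bm r^0\|_\infty$, and so
\begin{equation}\label{path}
\begin{aligned}
\sum_{k=0}^K\|\bm x^{k+1}-\bm x^k\|_\infty
&\le\eta\|\bm r^0\|_\infty\left(1+\int_0^\infty\min\{1,\sqrt n\,e^{-\tau t}\}\,dt\right)\\
&=\eta\|\bm r^0\|_\infty\,\frac{\tau+1+\frac12\log n}{\tau}\le\varepsilon .
\end{aligned}
\end{equation}
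The last step uses $2+\frac12\log n\le2\log n$ for $n\ge4$. Thus $\bm x^K$ and $\bm x^{K+1}$ both have sup norm at most $1/2$. By \eqref{edge} and the mean value theorem on each edge, there are weights $w_{ij}=w_{ji}\in[a,b]$ such that
\[
r_i^{K+1}=r_i^K-\eta\sum_{j\in\delta\{i\}}w_{ij}\,(r_i^K-r_j^K).
\]
Since $\eta\sum_jw_{ij}\le1$, the right side is a convex combination of the coordinates of $\bm r^K$. Hence $\|\bm r^{K+1}\|_\infty\le\|\bm r^K\|_\infty$. In matrix form, $\bm r^{K+1}=(I-\eta L)\bm r^K$, where $L$ is the Laplacian with weights $w_{ij}$. For $\bm v\perp\one$,
\[
a\lambda\|\bm v\|_2^2\le\bm v^\top L\bm v=\sum_{\{i,j\}\in\cE}w_{ij}(v_i-v_j)^2\le bn\|\bm v\|_2^2 ,
\]
so the eigenvalues of $I-\eta L$ on $\one^\perp$ lie in $[0,1-\tau]$. As $\bm r^K\perp\one$, we get $\|\bm r^{K+1}\|_2\le e^{-\tau}\|\bm r^K\|_2$. This proves \eqref{ind} for all $k$.

Now \eqref{path} holds for every $K$, so $\bm x^k$ converges to some $\bm x$ with $\|\bm x-\bm z\|_\infty\le\varepsilon$. By \eqref{ind} and continuity, $F(\bm x)=0$. Every step is orthogonal to $\one$, so $\bar x=\bar z$. Since $l$ is unchanged by a common shift of all coordinates, $\bu^*+\bm x-\bar z\one$ is a critical point of $l$ lying in $\one^\perp$. The graph is connected because $\lambda>0$, so (A5) makes $l$ strictly concave on $\one^\perp$. This critical point is therefore the unique maximizer $\uu$, and the bound follows. \qed

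\section{Proofs of Lemmas~\ref{lem:score} and~\ref{lem:res}}

\subsection{Proof of Lemma~\ref{lem:score}}

(1) Drop the subscripts of $\xi_{ij}$ and $h_{ij}$, and consider the likelihood ratio
\[
\Lambda(t)=\frac{f(X_{ij};u_i^*-u_j^*+t)}{f(X_{ij};u_i^*-u_j^*)} .
\]
By (A1), $\E\Lambda(t)=1$. Since $(\log\Lambda)'=g_{ij}$, Taylor's formula and \eqref{edge} give
\[
t\xi-bt^2/2\le\log\Lambda(t)\le t\xi\qquad(|t|\le1).
\]
The left inequality yields $\E e^{t\xi}\le e^{bt^2/2}$, and in particular $\E e^{|\xi|}<\infty$. By the right inequality, for $|t|\le1/2$ both $\Lambda'=g_{ij}\Lambda$ and $\Lambda''=(g_{ij}^2+g_{ij}')\Lambda$ are dominated by the integrable variable $\{(|\xi|+b)^2+b\}e^{|\xi|/2}$. We may therefore differentiate $\E\Lambda(t)=1$ twice at $t=0$, which gives $\E\xi=0$ and $\E(\xi^2-h)=0$.

(2) By independence and part (1), $\E e^{tY}\le e^{mbt^2/2}$ for $|t|\le1$. Apply Markov's inequality with $t=\pm\{\log n/(bm)\}^{1/2}$, which lies in $[-1,1]$ because $b\ge1$ and $m\ge\log n$. Each tail has probability at most $n^{-4+1/2}$. The variable $(h-\E h)/\sqrt b$ is centered and lies in an interval of length at most $\sqrt b$. By Hoeffding's lemma its moment generating function is at most $e^{bt^2/8}$, so the same argument applies. \qed

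\subsection{Proof of Lemma~\ref{lem:res}}

We apply Lemma~\ref{lem:score}(2) a total of $O(n^2)$ times, so all the bounds below hold together with probability $1-O(1/n)$. Note that $d_i\ge np/2\ge\log n$ by \eqref{small}. Taking $m=\log n$ for the first bound and $m=d_i$ for the other two, we get, for all edges and all vertices,
\begin{equation}\label{three}
|\xi_{ij}|\le4\sqrt b\,\log n,\qquad
|z_i|\le\frac4a\sqrt{\frac{b\log n}{d_i}},\qquad
\Big|\sum_{j\in\delta\{i\}}(h_{ij}-\E h_{ij})\Big|\le4b\sqrt{d_i\log n}.
\end{equation}
The second bound and \eqref{small} give $\|\bm z\|_\infty\lesssim\gamma_n$. In particular, $\|\bm z\|_\infty\le1/2$ for large $n$.

Since $\xi_{kj}=-\xi_{jk}$, every $\bm v\in\R^n$ satisfies
\begin{equation}\label{parts}
\sum_{j\in[n]}v_jZ_j=\sum_{\{j,k\}\in\cE}(v_j-v_k)\,\xi_{jk}.
\end{equation}
For $v_j=1/(nD_j)\in[0,2/(an^2p)]$ the left side is $\bar z$. Lemma~\ref{lem:score}(2) with $m=n^2$ then gives $|\bar z|\le8\sqrt{b\log n}/(anp)$.

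It remains to bound $F_i(\bm z)$ for each $i$. By \eqref{edge}, $|g_{ij}(t)-\xi_{ij}+h_{ij}t|\le ct^2/2$ for $|t|\le1$. Take $t=z_i-z_j$ and sum over $j\in\delta\{i\}$. Since $Z_i=z_iD_i=z_i\sum_j\E h_{ij}$, we obtain
\begin{equation}\label{taylor}
F_i(\bm z)=z_i\sum_{j\in\delta\{i\}}(\E h_{ij}-h_{ij})+\sum_{j\in\delta\{i\}}h_{ij}z_j+R_i,
\qquad|R_i|\le2c\,d_i\|\bm z\|_\infty^2 .
\end{equation}
By \eqref{three} and \eqref{typical}, the first term is at most $16(b^{3/2}/a)\log n$ in absolute value, and $|R_i|\le128(bc/a^2)(q/p)\log n$.

The middle term of \eqref{taylor} is the sum \eqref{parts} with $v_j=h_{ij}/D_j$ for $j\in\delta\{i\}$ and $v_j=0$ otherwise. These coefficients lie in $[0,V]$, where $V=2b/(anp)$, and they depend only on the outcomes of the comparisons involving $i$. Split the right side of \eqref{parts} into two parts.
\begin{itemize}
\item At most $2nq$ edges contain $i$. By the first bound in \eqref{three}, they contribute at most $8Vnq\sqrt b\,\log n$ in absolute value.
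\item Among the edges not containing $i$, only those meeting $\delta\{i\}$ can have a nonzero coefficient, and there are at most $(2nq)^2$ of them. Condition on the outcomes involving $i$. This fixes the coefficients and leaves the joint law of the other outcomes unchanged. By Lemma~\ref{lem:score}(2) with $m=(2nq)^2$, these edges contribute at most $8Vnq\sqrt{b\log n}$ in absolute value.
\end{itemize}
The middle term is thus at most $16Vnq\sqrt b\,\log n=32(b^{3/2}/a)(q/p)\log n$ in absolute value. Adding the three bounds completes the proof. \qed

\section{Proof of Corollary~\ref{cor}}

The inequality $1+t\le e^t$ shows that $\E Y^2\le\|Y\|_{\psi_2}^2$ for any random variable $Y$. Lemma~\ref{lem:score}(1), applied to a single comparison, therefore gives $c_{n,3}\le\E\xi_{ij}^2\le c_{n,2}^2$. Together with $c_{n,3}\le c_{n,4}$, this yields
\[
\frac{c_{n,2}^2c_{n,4}^{5/2}c_{n,5}}{c_{n,3}^5}\ge\frac{c_{n,4}^{3/2}c_{n,5}}{c_{n,3}^3},\qquad
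\frac{c_{n,2}c_{n,4}^{11/2}}{c_{n,3}^6}\ge\left(\frac{c_{n,4}}{c_{n,3}}\right)^{11/2}\ge\frac{c_{n,4}^2}{c_{n,3}^2}.
\]
The graph factor in $\beta_n$ equals that in $\gamma_n$ multiplied by $(q_n/p_n)^{7/2}(\log n)^2\ge1$. Hence $\gamma_n\le\beta_n$. \qed

\end{document}
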